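# GROWTH AND DECAY OF PINNED BREATHERS BY COLLISIONS IN A KLEIN-GORDON LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, with a rigorous error bound, the energy that a pinned discrete breather exchanges with a small moving breather in the chain of Dauxois and Peyrard. At leading order the exchange is independent of the phases, and its sign is set by a resonance with the phonon band. For strong discreteness we prove that the larger breather grows in a window of frequencies below the band, and that this growth is cut off at a sharp threshold. We also find infinitely many windows of lower frequency in which the larger breather loses energy. The rule that collisions favor the larger excitation is therefore not general, even in the model for which it was proposed.

## I. INTRODUCTION

Vibrational energy in a crystal or a long molecule need not spread. Anharmonicity can hold it on a few sites as a discrete breather, a time-periodic mode whose existence was proved by MacKay and Aubry [1]. How such a mode acquires its energy is a harder question. Dauxois and Peyrard [2] proposed that it does so through collisions. In their simulations single collisions depended on the phases, but on average the larger breather always gained. They attributed the end of the process to pinning by the Peierls-Nabarro potential.

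Later studies of collisions in Klein-Gordon chains have been mainly numerical [3,4]. Cretegny, Aubry and Flach [5] found that a breather loses energy when its linear scattering of phonons is inelastic. The closest work to ours is that of Johansson and Aubry [6] and Johansson [7] on the discrete nonlinear Schrödinger (DNLS) equation. By a formal expansion and a balance of fluxes, they found that second-harmonic radiation makes a breather grow, that this process disappears above a threshold, and that decay needs two incident frequencies. Their argument uses the conserved norm of the DNLS equation, and Ref. [7] leaves Klein-Gordon lattices open. A statistical criterion for the DNLS equation is given in Ref. [8]. The rigorous results known to us concern the stability of one breather [9,10] or small pulses on a lattice at rest [11].

We use the chain of Ref. [2], with time in units of $1/\omega_d$ and energy in units of $\omega_d^2$:

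$$
\ddot u_n+u_n-u_n^2=\kappa(\Delta u)_n,\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1},\qquad \kappa=\omega_d^{-2}. \tag{1}
$$

The phonon frequencies are $\Omega(k)=[1+\kappa\lambda(k)]^{1/2}$, with $\lambda(k)=2-2\cos k$. They fill the band $[1,\Omega_+]$, where $\Omega_+=\sqrt{1+4\kappa}$. We assume $\kappa<3/4$, so that $\Omega_+<2$.

A breather of amplitude $\varepsilon$, width $1/\varepsilon$ and frequency $\Omega$ is sent against a pinned breather of frequency $\omega$. We obtain three results, the last two for small $\kappa$.

1. The energy of the pinned breather changes by an explicit multiple of $\varepsilon^{2m-1}$, up to $O(\varepsilon^{2m})$. Here $m$ is the first order at which a frequency $|m\Omega-j\omega|$ with $j\neq0$ falls in the band.
2. For a family of breathers just below the band, the change is a strictly positive multiple of $\varepsilon^3$ when $2\Omega-\omega<\Omega_+$. Beyond this threshold $m$ is at least of order $1/\kappa$.
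3. In windows near $\omega=3/4,\ 3/5,\ 3/7,\dots$, the change is a strictly negative multiple of $\varepsilon^3$.

The growth mechanism and the idea of a flux balance come from Refs. [6,7]. What we add is a law for the actual solutions of Eq. (1), proofs that its coefficient does not vanish, and the windows of decay.

## II. PINNED BREATHERS AND THEIR RESPONSE TO A WAVE

### A. Stable breathers

A family of breathers is a solution $u_n=B(n,\theta;\omega)$, $\theta=\omega t+\theta_0$, that is $2\pi$-periodic in $\theta$, smooth in $(\theta,\omega)$, and exponentially decaying in $n$ together with its derivatives. Its state is $\mathbf b=(B,\omega B_\theta)$, its energy is $E(\omega)$, and its action is $I(\omega)=\omega\sum_n\langle B_\theta^2\rangle$. Brackets $\langle\cdot\rangle$ denote averages over all phases.

The linearized equation $\dot\xi=\mathcal A(\theta)\xi$ on $\ell^2\times\ell^2$ preserves the form $\sigma(\xi,\xi')=\sum_n(\xi_u\xi_p'-\xi_p\xi_u')$. Differentiation along the family gives

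$$
\omega\partial_\theta\mathbf b_\theta=\mathcal A\mathbf b_\theta,\quad
\omega\partial_\theta\mathbf b_\omega=\mathcal A\mathbf b_\omega-\mathbf b_\theta,\quad
\sigma(\mathbf b_\theta,\mathbf b_\omega)=I',\quad E'=\omega I'. \tag{2}
$$

Let $\mathcal H_\theta$ be the $\sigma$-orthogonal complement of $\mathbf b_\theta$ and $\mathbf b_\omega$, and let $M$ be the linearized period map on $\mathcal H_0$. We call the breather *stable* if

- no multiple of $\omega$ lies in the band, and $I'(\omega)\ne0$;
- $M$ has no nonzero fixed vector, and its powers $M^j$, $j\in\mathbb Z$, are uniformly bounded.

The second condition holds whenever $|\sigma(\xi,M\xi)|\ge C\|\xi\|^2$ on $\mathcal H_0$ with $C>0$, because this quadratic form is invariant under $M$. We verify stability for two families.

### B. Breathers close to the phonon band

Put $\omega^2=1-\kappa\Lambda$, with $\Lambda\ge2$ fixed, and $h^2=3\kappa/10$. The limit $\kappa\to0$ involves

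$$
(\Lambda-\Delta)\phi=\phi^3,\qquad L_-=\Lambda-\Delta-\phi^2,\qquad L_+=\Lambda-\Delta-3\phi^2. \tag{3}
$$

Set $\eta=1/(\Lambda+2)\le1/4$, $y=\sqrt\eta\,\phi$ and $\rho_n=y_n/y_{n-1}$. For an even solution, Eq. (3) reads

$$
y_0^2=1-2\eta\rho_1,\qquad \rho_n=\frac{\eta}{1-y_n^2-\eta\rho_{n+1}}\quad(n\ge1).
$$

If all the $\rho_n$ lie in $[0,0.3]$, the denominator is at least $0.835$ and the quotient lies in $(0,0.3]$. The Schauder-Tychonoff theorem therefore gives a positive solution with

$$
0.85\le y_0^2\le1,\qquad \phi_{n+1}\le0.3\,\phi_n\ \ (n\ge0),\qquad \phi_1^2\le\eta/0.835^2<0.36. \tag{4}
$$

Since $\phi>0$, we have $L_-\ge0$, and zero is a simple isolated eigenvalue with eigenvector $\phi$.

Let $N$ be the restriction of $\eta L_+$ to $n\ge1$. It satisfies $N\ge1-0.27-0.5>0$ and has nonpositive off-diagonal entries, so $N^{-1}$ has positive entries. For $v_n=2^{1-n}$, Eq. (4) gives $(Nv)_1\ge0.6$ and $(Nv)_n\ge0.35\,v_n$ for $n\ge2$. Hence $(N^{-1})_{11}\le1/0.6$ and $N^{-1}y\le1.75\,y_1v$, so that $2(y,N^{-1}y)<0.38\,y_0^2$.

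The Schur complement of $\eta L_+$ at the central site is $d_0=1-3y_0^2-2\eta^2(N^{-1})_{11}$, which lies in $[-2.21,0)$. Thus $L_+$ is invertible and has exactly one negative eigenvalue. Moreover,

$$
(y,(\eta L_+)^{-1}y)=2(y,N^{-1}y)+\frac{[y_0+2\eta(N^{-1}y)_1]^2}{d_0}<\Big(0.38-\frac1{2.21}\Big)y_0^2<0. \tag{5}
$$

So $\partial_\Lambda\phi=-L_+^{-1}\phi$ is a negative direction of $L_+$. Its $L_+$-orthogonal complement is $\phi^\perp$, and $L_+$ is positive definite there. Since $(\phi,\partial_\Lambda\phi)\neq0$, the operator $L_-$ is positive definite on $(\partial_\Lambda\phi)^\perp$.

Now insert a cosine series in Eq. (1). The harmonics other than the first are eliminated by the implicit function theorem in an exponentially weighted space. The remaining equation is Eq. (3) up to $O(h^2)$, and $L_+$ is invertible. As in Ref. [10], we obtain a family of breathers

$$
B=2h\phi\cos\theta+h^2\phi^2\big(2-\tfrac23\cos2\theta\big)+O(h^3). \tag{6}
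$$

Equation (5) gives $I'\neq0$. In the variable $a=(u+i\dot u)/2h$, second-order averaging shows that the flow over one period $2\pi/\omega$ is

$$
a\mapsto a-i\pi\kappa\,(\Lambda a-\Delta a-|a|^2a)+O(h^3),
$$

uniformly with its derivative on bounded sets of $\ell^2$. For $\xi=\xi_1+i\xi_2$, the form $\sigma(\xi,M\xi)$ is therefore proportional to

$$
(\xi_1,L_+\xi_1)+(\xi_2,L_-\xi_2)+O(h)\|\xi\|^2 .
$$

The space $\mathcal H_0$ tends to $\{\xi_1\perp\phi,\ \xi_2\perp\partial_\Lambda\phi\}$, where this form is definite. *These breathers are stable for small $\kappa$.*

### C. Breathers of finite amplitude

The oscillations of one uncoupled site are $\frac12+6\wp$, where $\wp$ is a Weierstrass function with $g_2=1/12$, shifted by its imaginary half-period. In terms of the nome $g\in(0,1)$, the classical series [12] give $B^0=\sum_l\beta_le^{il\theta}$ with

$$
\beta_{\pm l}=-\frac{6\omega^2\,l\,g^l}{1-g^{2l}}\quad(l\ge1),\qquad
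\omega^{-4}=1+240\sum_{l\ge1}\frac{l^3g^{2l}}{1-g^{2l}}. \tag{7}
$$

No $\beta_l$ with $l\ge1$ vanishes. The energy is a smooth function of $\omega\in(0,1)$, and $\omega$ is a smooth function of the energy, so $E'\ne0$.

Take $\omega$ near $3/j_0$, where $j_0\ge4$ is an integer not divisible by 3. Then $1/\omega$ is not an integer. By the theorem of Ref. [1], an oscillation with these two properties continues to an exponentially localized breather for small $\kappa$, smoothly in $(\kappa,\omega)$. In a weighted norm,

$$
B=B^0\delta_{n,0}+\kappa Y\delta_{|n|,1}+O(\kappa)\delta_{n,0}+O(\kappa^2),\qquad Y_l=\frac{\beta_l}{1-l^2\omega^2}. \tag{8}
$$

At $\kappa=0$ the map $M$ rotates each site $n\neq0$ by $2\pi/\omega$, so $|\sigma(\xi,M\xi)|=|\sin(2\pi/\omega)|\,\|\xi\|^2$. Since $\sin(2\pi j_0/3)\ne0$, *these breathers are also stable for small $\kappa$.*

### D. Scattering amplitudes

A perturbation $\Psi(n,\theta)e^{-i\mu t}$ of a stable breather is governed by

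$$
L(\mu)=(\omega\partial_\theta-i\mu)^2+1-\kappa\Delta-2B .
$$

The component $e^{ij\theta}$, called channel $j$, has frequency $f_j=\mu-j\omega$. The channel is *open* if $1<|f_j|<\Omega_+$. We then define $q_j\in(-\pi,\pi)$ by $\Omega(q_j)=|f_j|$, with the sign of $f_j$.

A smooth function is *localized* if it and its derivatives decay faster than any power of $|n|$. It is *outgoing* if, up to a localized function, it equals

$$
\sum_{j\ \mathrm{open}}a_j^\pm\, e^{i(q_j|n|+j\theta)}\qquad\text{for }\pm n>0 .
$$

*For real $\mu$ outside a countable set $\Sigma$, the equation $L(\mu)\Psi=S$ has exactly one outgoing solution for each localized $S$.*

To prove this, let $\mathcal G(\mu)$ be the inverse of $L(\mu)$ without the term $-2B$, for $\operatorname{Im}\mu>0$. In channel $j$ its kernel is

$$
\frac{z^{|n-n'|}}{\kappa(z^{-1}-z)},\qquad \kappa(2-z-z^{-1})=f_j^2-1,\quad |z|<1 .
$$

On the real axis $z$ tends to $e^{iq_j}$ in the open channels. The problem becomes $(1-2\mathcal GB)\Psi=\mathcal GS$, which we consider in the space with norm $\|e^{-\alpha|n|}\Psi\|_{\ell^2L^2}$, for small $\alpha>0$.

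The operator $\mathcal GB$ is compact, because $B$ decays exponentially and the block $j$ is $O(j^{-2})$. It continues analytically across the real axis, except where some $|f_j|$ is a band edge, and it tends to zero as $\operatorname{Im}\mu\to\infty$. By the analytic Fredholm theorem [13], $(1-2\mathcal GB)^{-1}$ is meromorphic. We take for $\Sigma$ its real poles, the band-edge values and $\omega\mathbb Z$. The equation gives smoothness in $\theta$, and $\mathcal G$ maps localized functions to outgoing ones. This proves the statement.

At $\mu=0$ no channel is open. The operator $L(0)$ is self-adjoint and Fredholm, and by stability its kernel is spanned by $B_\theta$. So $L(0)\Psi=S$ has a localized solution exactly when $\sum_n\langle B_\theta S\rangle=0$.

We call $k\in(0,\pi)$ *regular* if no nonzero multiple of $\Omega=\Omega(k)$ lies in $\Sigma$. All but countably many $k$ are regular, and $\Omega/\omega$ is then irrational. Let $m$ be the least positive integer for which $L(m\Omega)$ has an open channel $j\ne0$. We assume $m\ge2$, which means that linear scattering is elastic. Define

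$$
L(\Omega)\Psi_1=0,\qquad L(l\Omega)\Psi_l=\sum_{l'=1}^{l-1}\Psi_{l'}\Psi_{l-l'}\quad(2\le l\le m), \tag{9}
$$

with $\Psi_1-e^{ikn}$ outgoing. On each half-line, the nonlocalized part of the source consists of $\theta$-independent plane waves of frequency $l\Omega>\Omega_+$. We subtract their forced response and require the rest of $\Psi_l$ to be outgoing. From now on $a_j^\pm$ and $q_j$ refer to the outgoing part of $\Psi_m$, and

$$
\Gamma=\frac{2\omega\Omega}{\sin k}\sum_{j\ \mathrm{open}}j\,\sin q_j\,\big(|a_j^+|^2+|a_j^-|^2\big). \tag{10}
$$

For $m=2$, this construction also shows that the $a_j^\pm$ are meromorphic in $k$ on any interval where no channel of $L(\Omega)$ or $L(2\Omega)$ meets a band edge.

## III. ENERGY EXCHANGE IN A COLLISION

A small moving breather is described by the usual multiple-scale series for Eq. (1) [11],

$$
u_n=\sum_{l\ge1}\varepsilon^l\sum_{|r|\le l}F_{lr}(\varepsilon n,\varepsilon t)\,e^{ir(kn-\psi)},\qquad \psi=\Omega t+\psi_0 . \tag{11}
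$$

Its leading term is $\varepsilon A(\varepsilon n-c\varepsilon t)e^{i(kn-\psi)}+\mathrm{c.c.}$, where $c=\kappa\sin k/\Omega$. We fix the series by $F_{l1}(X,0)=0$ for $l\ge2$. The envelope $A$ is any smooth function with compact support in $[-X_0,0)$. It may be a sech profile cut off in its tails, or a finite train of such pulses.

We call the sites $|n|\le\varepsilon^{-1/2}$ the *core* and denote their energy by $E_{\rm core}$.

**Result 1.** *Let the breather be stable, and let $k$ be regular with $m\ge2$. Let the initial state be the sum of $\mathbf b(\theta_0)$ and the state (11) truncated at order $2m$, up to $O(\varepsilon^{2m})$ in $\ell^2$. Fix $X_0/c<T_0<T_1$. Then, for $T_0\le\varepsilon t\le T_1$ and uniformly in $\theta_0$ and $\psi_0$,*

$$
E_{\rm core}(t)=E(\omega)+\Gamma\,\varepsilon^{2m-1}\int|A(X)|^{2m}\,dX+O(\varepsilon^{2m}). \tag{12}
$$

*At these times the state is within $O(\varepsilon^{m+1})$ of one breather of the same family at every site of the core.*

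By Eq. (10), a channel contributes a gain if $0<j\omega<m\Omega$ and a loss otherwise. The proof has three parts.

### A. An approximate solution to all orders

Let $T=\varepsilon t$ and $D=\nu(T)\partial_\theta+\Omega\partial_\psi+\varepsilon\partial_T$. We seek a real function $U(n,\theta,\psi,T)$ for which

$$
\mathrm{Res}=D^2U+U-\kappa\Delta U-U^2
$$

is small, in the form

$$
U=B(n,\theta;\nu)+\sum_{l\ge1}\varepsilon^l(G_l+W_l),\qquad \nu=\omega+\sum_{l\ge1}\varepsilon^l\nu_l(T).
$$

The $G_l$ are localized, and $W_l=0$ at $n=0$. On each half-line, $W_l$ is a finite sum of terms

$$
F_l(X,T)\,e^{i(p|n|+j\theta-r\psi)},\qquad X=\varepsilon|n|,\quad |r|\le l .
$$

Such a term has frequency $f=r\Omega-j\omega$. It is *free* if $\Omega(p)=|f|$ and *bound* otherwise. A free term has velocity $\kappa\sin p/f$, which is nonzero because $k$ is regular. It is outgoing if this velocity is positive and incoming if it is negative.

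On each half-line we require $W=\sum\varepsilon^lW_l$ to solve the equation without the large breather, order by order. For a bound term, order $l$ gives $[\Omega(p)^2-f^2]F_l$ in terms of lower orders. For a free term, order $l+1$ gives the transport equation

$$
-2i\,(f\partial_T+\kappa\sin p\;\partial_X)F_l+2jf\nu_1F_l=\text{source}. \tag{13}
$$

The source involves lower orders and the product $2W_1W_l$. The free terms of $W_l$ do not contribute to it. Indeed, a sum or difference of two band frequencies is never in the band, since $\Omega_+<2$.

The remainder of Res is localized. It consists of the residual of $B+G$, the product $-2(B+G)W$, and couplings among the sites $0,\pm1$. In it we expand each amplitude in powers of $\varepsilon|n|$. Let $O_l$ be the sum of the outgoing terms of $W_l$ with their amplitudes taken at $X=0$. At order $l$, the coefficient of $e^{-ir\psi}$ gives

$$
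L(r\Omega)(G_l+O_l)_r+\delta_{r,0}\,\nu_{l-1}'\,(B_\theta+2\omega B_{\theta\omega})=S_{lr}. \tag{14}
$$

Here $\nu_0=\omega$. The source $S_{lr}$ is localized and depends on lower orders and on the bound and incoming terms of $W_l$. It contains $\nu_{l-1}$ only multiplied by first-order fields, hence only for $r=\pm1$.

The equations at order $l$ can therefore be solved in the following sequence.

1. Compute the bound terms of $W_l$.
2. Solve Eq. (14) for $r=0$, where all terms of $W_l$ are bound. Since $\sum_n\langle B_\theta(B_\theta+2\omega B_{\theta\omega})\rangle=I'\ne0$, the solvability condition determines $\nu_{l-1}'$. Take $\nu_{l-1}(0)=0$ and $(G_l)_0\perp B_\theta$.
3. Solve Eq. (13) for the incoming terms. Their initial values vanish, except for the envelope $A$ in $W_1$.
4. Solve Eq. (14) for $r\neq0$ by Sec. II D. This gives $G_l$ and the outgoing amplitudes at $X=0$.
5. Solve Eq. (13) for the outgoing terms, with these boundary values and zero initial values.

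All amplitudes vanish near the corner $X=T=0$. They are therefore smooth, and they have bounded support for $T\le T_1$. For small $T$, the function $U$ is the sum of $B$ and the series (11). Truncating at order $K=2m+2$ leaves a residual of size $O(\varepsilon^{K+1})$ on $O(1/\varepsilon)$ sites, plus a localized one. Hence

$$
\|\mathrm{Res}\|_{\ell^2}=O(\varepsilon^K). \tag{15}
$$

We need two properties of this solution.

*The radiation.* By the definition of $m$ and induction, $W_l$ is independent of $\theta$ for $l<m$. The $\theta$-dependent terms of $W_m$ are then free, have $r=\pm m$, and obey Eq. (13) without source. They are thus outgoing, and $|F_m|^2$ is transported with velocity $c_j=\kappa\sin q_j/f_j$.

At order $l$, the highest harmonic $r=l$ is driven only by products of highest harmonics. For $l\le m$ it therefore equals $A(-cT)^l\Psi_l$ at $X=0$, by Eq. (9). The radiation has the boundary values $a_j^\pm A(-cT)^m$, and for $T\ge T_0$,

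$$
\int_0^\infty|F_m(X,T)|^2dX=\frac{c_j}{c}\,|a_j^\pm|^2\int|A|^{2m}. \tag{16}
$$

*The core after the collision.* Among the $\theta$-independent terms of order $l\le m$, consider those with $p\ne rk$ modulo $2\pi$. They include all the incoming terms, which travel with velocity $-c$. Each of their sources contains a factor of the same kind. By induction they are supported in $X+cT\le X_0$, so they vanish for $T>X_0/c$.

A second induction on $l\le m$ now applies for $T>X_0/c$. The source of Eq. (14) vanishes, so $\nu_{l-1}'=0$, $G_l=0$, and the outgoing boundary values are zero. By Eq. (13), $W_l$ vanishes for $X<c_*(T-X_0/c)$, where $c_*$ is the least of $c$ and the $c_j$. With $Z=(U,DU)$, we obtain for $T\ge T_0$

$$
\xi:=Z-\mathbf b(\theta;\nu)=O(\varepsilon^{m+1})\ \text{ in the core},\qquad \varepsilon\nu'=O(\varepsilon^{m+1}). \tag{17}
$$

### B. The balance of action

Equation (1) has no conserved norm. In its place we use the action associated with the phase of the large breather,

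$$
\mathcal J=\sum_n\langle U_\theta\,DU\rangle .
$$

Multiply Res by $U_\theta$, average and sum. All terms but one are derivatives with respect to a phase, which leaves $\varepsilon\mathcal J'=\sum_n\langle U_\theta\,\mathrm{Res}\rangle$. Initially $W$ is independent of $\theta$, so $\mathcal J(0)=I(\omega)$. Hence $\mathcal J=I(\omega)+O(\varepsilon^{K-1})$.

Outside the core only the $\theta$-dependent terms of $W$ contribute to $\mathcal J$, apart from errors smaller than any power of $\varepsilon$. A term of $\varepsilon^mW_m$ and its conjugate contribute $-2jf_j\varepsilon^{2m}|F_m|^2$ per site. Higher orders give $O(\varepsilon^{2m+1})$ on $O(1/\varepsilon)$ sites. Using Eq. (16) and $f_jc_j=\kappa\sin q_j$, we find for $T\ge T_0$

$$
\mathcal J_{\rm core}=I(\omega)+\frac{\Gamma}{\omega}\,\varepsilon^{2m-1}\int|A|^{2m}+O(\varepsilon^{2m}). \tag{18}
$$

This is an average over the phases, whereas we want the energy for each choice of phases. Put $s=\sigma(\mathbf b_\theta,\xi)$, with $\mathbf b$ taken at frequency $\nu$. Expanding about $\mathbf b$ and using Eq. (17) gives

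$$
E_{\rm core}[Z]=E(\nu)+\nu s+O(\varepsilon^{2m+3/2}),\qquad
\mathcal J_{\rm core}=I(\nu)+\langle s\rangle+O(\varepsilon^{2m+3/2}).
$$

We also have $D\xi=\mathcal A\xi-\varepsilon\nu'\mathbf b_\omega+(0,\xi_u^2+\mathrm{Res})$. Equations (2) and (17) then give

$$
Ds=-\varepsilon\nu'I'(\nu)+O(\varepsilon^{2m+2}).
$$

The first term on the right does not depend on the phases. If $s-\langle s\rangle$ had a leading term of order less than $2m+2$, that term would be annihilated by $\omega\partial_\theta+\Omega\partial_\psi$. This is impossible, since $\Omega/\omega$ is irrational. Thus $s=\langle s\rangle+O(\varepsilon^{2m+2})$.

Since $dE/dI=\nu$ and $s=O(\varepsilon^{m+1})$, it follows that $E_{\rm core}[Z]$ equals the energy of the breather of action $\mathcal J_{\rm core}$, up to $O(\varepsilon^{2m+3/2})$. Together with Eq. (18), this proves Eq. (12) for $Z$ and for all $\theta,\psi$.

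### C. Comparison with the exact solution

Write the exact state as $Z(\vartheta(t),\psi,\varepsilon t)+w$, with $\vartheta(0)=\theta_0$. Decompose

$$
w=\alpha_1\mathbf b_\theta+\alpha_2\mathbf b_\omega+w_\perp,\qquad w_\perp\in\mathcal H_\vartheta ,
$$

where $\mathbf b=\mathbf b(\vartheta;\omega)$. We define the phase by $\dot\vartheta=\nu+\alpha_2$, a choice that removes the secular growth caused by a frequency error.

We have $\|U-B\|_\infty=O(\varepsilon)$. Because $m\ge2$, we also have $\|Z_\theta-\mathbf b_\theta\|_{\ell^2}=O(\varepsilon)$. With Eq. (15),

$$
\dot w=\mathcal A(\vartheta)w-\alpha_2\mathbf b_\theta+O\big(\varepsilon\|w\|+\|w\|^2+\varepsilon^K\big). \tag{19}
$$

A Banach limit of $\|M^jw\|^2$ is an $M$-invariant quadratic form on $\mathcal H_0$ that is equivalent to $\|w\|^2$ [14]. Transporting it by the linearized flow gives a periodic family of forms $\mathcal Q_\theta^\perp$, continuously differentiable in $\theta$. Put

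$$
\mathcal Q=\alpha_1^2+\alpha_2^2+\mathcal Q^\perp_\vartheta(w_\perp).
$$

By Eq. (2), the first two terms of Eq. (19) conserve $\mathcal Q$ when $\dot\vartheta=\omega$. In fact $\dot\vartheta-\omega=O(\varepsilon+\|w\|)$. Therefore, as long as $\|w\|\le\varepsilon$,

$$
\dot{\mathcal Q}\le C\varepsilon\,\mathcal Q+C\varepsilon^K\mathcal Q^{1/2}.
$$

Initially $\|w\|=O(\varepsilon^{2m})$. Gronwall's inequality gives $\|w\|=O(\varepsilon^{2m})$ for all $t\le T_1/\varepsilon$, which also justifies the assumption $\|w\|\le\varepsilon$. This error changes $E_{\rm core}$ by $O(\varepsilon^{2m})$, and Result 1 is proved.

## IV. GROWTH, SATURATION AND DECAY

### A. Growth and its threshold

**Result 2.** *Fix $\Lambda\ge2$, let $\kappa$ be small enough, and take the breather of Sec. II B. For all but countably many $k$, Result 1 applies and the following hold.*

*(a) If $\Lambda<4$ and $2\Omega-\omega<\Omega_+$, then $m=2$ and $\Gamma>0$.*

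*(b) If $2\Omega-\omega>\Omega_+$, which is always the case for $\Lambda\ge4$, then*

$$
m\ge\frac{2\omega-\Omega_+}{\Omega_+-\omega}\simeq\frac{2}{(\Lambda+4)\kappa}.
$$

Suppose that $r\ge1$ and $r(\Omega-\omega)<2\omega-\Omega_+$. The frequency $r\Omega-j\omega$ exceeds $\Omega_+$ for $j\le r-2$. It lies in $(-1,1)$ for $j=r$ and $j=r+1$, and below $-\Omega_+$ for $j\ge r+2$. Only the channel $j=r-1$ can be open, and its frequency is $\Omega+(r-1)(\Omega-\omega)$. This proves (b).

In case (a) it shows that $m=2$, with the single open channel $j=1$ and $q_1>0$. It remains to prove that $a_1^+$ and $a_1^-$ do not both vanish. They are meromorphic on the interval of $k$ defined by (a), so one value of $k$ suffices.

*The limit $\kappa\to0$.* Write the channels $l-1$ and $l+1$ of $\Psi_l$ as $h^{1-l}P_l$ and $h^{1-l}Q_l$, for $l=1,2$. The other channels stay away from the band and can be eliminated. By Eq. (6), the channels $l-2$, $l$ and $l+2$ equal, to leading order, $h^{2-l}\phi$ times

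$$
-\tfrac23P_l,\qquad 2(P_l+Q_l),\qquad -\tfrac23Q_l .
$$

For $l=2$ one must add the forced terms $-P_1^2/3$, $2P_1Q_1$ and $-Q_1^2/3$, respectively. Substituting in Eq. (9) and dividing by $\kappa=10h^2/3$ gives

$$
\begin{aligned}
(-\Delta-e_l-2\phi^2)P_l-\phi^2Q_l&=\delta_{l,2}\,\phi\,(P_1^2+2P_1Q_1),\\
(-\Delta+e_l+2\Lambda-2\phi^2)Q_l-\phi^2P_l&=\delta_{l,2}\,\phi\,(Q_1^2+2P_1Q_1),
\end{aligned} \tag{20}
$$

where $e_l=l\lambda(k)+(l-1)\Lambda$. This is the DNLS scattering problem of Ref. [6].

The neglected terms are a shift of $e_l$ by $O(\kappa)$ and exponentially localized terms of size $O(h)$. The compact operators of Sec. II D therefore converge in norm. Wherever Eqs. (20) are uniquely solvable, $ha_1^\pm$ tends to the outgoing amplitude $\hat a^\pm$ of $P_2$.

Let $k_c<\pi/2$ be defined by $e_2=4$. We show that $\hat a^+$ and $\hat a^-$ cannot both vanish identically on $(0,k_c)$, by continuing them to a pole at $k=\pi/2$.

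*The first-order wave.* Up to exponentially decaying terms, $Q_1=0$, $P_1=e^{ikn}+\mathcal Re^{-ikn}$ on the left, and $P_1=\mathcal Te^{ikn}$ on the right. The current $\operatorname{Im}(\bar P_nP_{n+1}+\bar Q_nQ_{n+1})$ is independent of $n$, so $|\mathcal R|^2+|\mathcal T|^2=1$.

By the argument of Sec. II D, $(P_1,Q_1)$ is meromorphic in $k$. It has no pole in $(0,\pi)$. Indeed, the leading coefficient $(P,Q)$ at a pole would be an outgoing solution of the homogeneous system, and hence localized by conservation of the current. The next coefficient would solve the system with a source proportional to $(P,-Q)$, which requires $\sum(|P|^2-|Q|^2)=0$. But

$$
L_-(P-Q)=(\Lambda+\lambda)(P+Q),\qquad L_+(P+Q)=(\Lambda+\lambda)(P-Q).
$$

Since $L_-\ge0$, these relations force first $P+Q=0$ and then $P-Q=0$.

*Continuation of the second-order wave.* For $k_c<k\le\pi/2$ we have $e_2>4$. The operator acting on $Q_2$ equals $L_-+e_2+\Lambda-\phi^2$, which is positive because $\phi^2\le\Lambda+2$. Eliminating $Q_2$ leaves an operator bounded above by $4-e_2<0$. So $(P_2,Q_2)$ exists in $\ell^2$ and stays bounded as $k\to\pi/2$.

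Define $z$ by $z+z^{-1}=2-e_2$, with $z=e^{iq}$, $0<q<\pi$, for $k<k_c$. The Green's function gives

$$
(z^{-1}-z)\,\hat a^\pm=\sum_nz^{\mp n}\big[2\phi^2P_2+\phi^2Q_2+\phi(P_1^2+2P_1Q_1)\big]_n . \tag{21}
$$

By Eq. (3), $\phi_n=C\zeta^{|n|}[1+O(\zeta^{2|n|})]$, with $C>0$, $0<\zeta<1$ and $\zeta+\zeta^{-1}=\Lambda+2$. Move $k$ along the real axis toward $\pi/2$, passing just above $k_c$. Beyond $k_c$ we have $-1<z<-\zeta$, and $z\to-\zeta$ as $k\to\pi/2$. The sum (21) converges along this path and gives a meromorphic continuation of $\hat a^\pm$.

Put $k=\pi/2-\delta$. Then

$$
1-(\zeta/z)e^{\pm2ik}=(\gamma\pm2i)\,\delta+O(\delta^2),\qquad \gamma=4/(\zeta^{-1}-\zeta)>0 .
$$

As $\delta\to0$, only the tail of $\phi P_1^2$ in Eq. (21) can give an unbounded contribution. Summing the geometric series yields

$$
(z^{-1}-z)\hat a^+=\frac C\delta\,\frac{\mathcal T^2}{\gamma+2i}+O(1),\qquad
(z^{-1}-z)\hat a^-=\frac C\delta\Big[\frac1{\gamma-2i}+\frac{\mathcal R^2}{\gamma+2i}\Big]+O(1), \tag{22}
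$$

with $\mathcal R$ and $\mathcal T$ taken at $k=\pi/2$. If $\mathcal T\ne0$, then $\hat a^+$ is unbounded and we are done.

If $\mathcal T=0$, write $\mathcal R=-e^{2i\chi}$. The bracket in Eq. (22) is then a nonzero multiple of $\gamma\cos2\chi+2\sin2\chi$. It suffices to prove $0<\tan\chi<1$.

*The phase shift.* The odd part of $(P_1,Q_1)$ provides a real solution $(P_x,Q_x)$ on $x\ge0$ that vanishes at $x=0$, with $P_x$ asymptotically proportional to $\sin(\pi x/2+\chi)$. In this paragraph subscripts denote sites. Normalize so that $\sup|P|=1$ and $P_1\ge0$. The maximum principle and Eq. (4) give $|Q|\le0.36/(6-0.72)<0.07$. The equation for $P$ is

$$
P_{x+1}+P_{x-1}=-\tau_x,\qquad \tau_x=\phi_x^2(2P_x+Q_x).
$$

By Eq. (4), $|\tau_1|<0.75$ and $\sum_{x\ge2}|\tau_x|<0.21\,\phi_1^2<0.08$. The recurrence gives the finite sums

$$
(-1)^lP_{2l}=\tau_1-\tau_3+\cdots,\qquad (-1)^lP_{2l+1}=P_1+\tau_2-\tau_4+\cdots .
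$$

On even sites $|P|<0.83$, so the normalization forces $P_1>0.92$. The limit of the second sum thus exceeds $0.84$. The limit of the first lies between $\phi_1^2(1.84-0.07-0.21)>0$ and $0.83$. Their ratio is $\tan\chi$, which therefore lies in $(0,1)$.

It follows that $(\hat a^+,\hat a^-)\neq0$ at some $k<k_c$ where Eqs. (20) are uniquely solvable. For small $\kappa$ the same is true of $(a_1^+,a_1^-)$, and Result 2 is proved.

### B. Decay of the larger breather

**Result 3.** *Fix an integer $j_0\ge4$ not divisible by 3, and fix $d\in(0,12)$. Let $\kappa$ be small enough, and take the breather of Sec. II C with $j_0\omega=3+\kappa d/2$. For all but countably many $k$ such that $1<j_0\omega-2\Omega<\Omega_+$, Result 1 applies with $m=2$ and $\Gamma<0$. For fixed $k,q\in(0,\pi)$ with $2\lambda(k)+\lambda(q)=d$,*

$$
\lim_{\kappa\to0}\Gamma=-\frac{6\,\beta_{j_0}^2\,\sin^3k\,\sin q}{|e^{ik}-2\beta_0|^4\,|e^{iq}-2\beta_0|^2}, \tag{23}
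$$

*where the $\beta_l$ are the Fourier coefficients of the single oscillator at $\omega=3/j_0$.*

Since 3 does not divide $j_0$, the only open channel of $L(\Omega)$ is $j=0$. The only open channel of $L(2\Omega)$ is $j=j_0$. Its frequency is close to $-1$, so $q_{j_0}\to-q$ and $\Gamma\le0$. By meromorphy in $k$ and Eq. (7), it is enough to prove Eq. (23).

Let $P$ denote the open channel on the sites $n\ne0$. At $\kappa=0$, the operator acting on all other components is invertible. For $n\ne0$ this holds because their frequencies differ from $\pm1$. For $n=0$ it holds because both Floquet multipliers of the oscillator equal 1, while $1/\omega$ and $2/\omega$ are not integers.

The coupling between $P$ and these components is localized and $O(\kappa)$, so eliminating them changes the operator on $P$ by $O(\kappa^2)$. After division by $\kappa$, Eq. (8) shows that this operator tends to

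$$
-\Delta-\lambda-2\beta_0\delta_{|n|,1},\qquad P(0)=0 .
$$

Here $\lambda=\lambda(k)$ for $\Psi_1$ and $\lambda=\lambda(q)$ for $\Psi_2$. Its outgoing problem is uniquely solvable on each half-line, because $e^{ik}$ and $e^{iq}$ are not real.

The incident wave is thus totally reflected in the limit. Its value $p$ at the site $-1$ satisfies $(e^{-ik}-2\beta_0)p=e^{-2ik}-1$, so

$$
|p|=\frac{2\sin k}{|e^{ik}-2\beta_0|}.
$$

On the sites $n\ge0$ we have $\Psi_1=O(\kappa)$, and at $n=0$ we also have $\Psi_2=O(\kappa)$.

The source of the open channel of $\Psi_2$ is $O(\kappa^2)$, except at $n=-1$. At that site, the channel $j_0$ of $\Psi_1$ has frequency close to $-2$ and equals $-\frac23\kappa Y_{j_0}p$ to leading order. The channel 0 of $\Psi_2$ has frequency close to 2 and equals $-p^2/3$. The terms $\Psi_1^2+2B\Psi_2$ therefore supply the source

$$
-\tfrac43\kappa Y_{j_0}p^2-\tfrac23\kappa Y_{j_0}p^2=\tfrac14\kappa\beta_{j_0}p^2 ,
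$$

where we used $Y_{j_0}\to-\beta_{j_0}/8$. Solving the half-line problem gives

$$
a^+_{j_0}\to0,\qquad |a^-_{j_0}|\to\frac{|\beta_{j_0}|\,|p|^2}{4\,|e^{iq}-2\beta_0|}.
$$

Equation (10), with $j_0\omega\to3$, now gives Eq. (23). This proves Result 3.

## V. CONCLUSION

In a collision with a small breather, the fate of a pinned breather is decided by a resonance. Close to the band, two phonons of the small breather are converted into one quantum of the large breather and one radiated phonon. The large breather then grows whatever the phases, which proves the effect proposed in Ref. [2] for this class of collisions.

This growth continues although the breather is pinned. It is cut off when the radiated phonon leaves the band. In the units of Ref. [2], the lowest frequency at which the process can operate is

$$
\omega_b^*=2\omega_d-\sqrt{\omega_d^2+4}.
$$

Just below this frequency, the exchange is smaller than a power of $\varepsilon$ whose exponent grows like $\omega_d^2$.

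Near $\omega_b=3\omega_d/j_0$ the sign is reversed. The incident wave stimulates the conversion of $j_0$ quanta of the large breather into three phonons, and a single carrier frequency is enough to make the larger excitation decay. This process relies on the higher harmonics of the breather and has no counterpart in the DNLS equation.

Our results concern the limit $\varepsilon\to0$ with the large breather fixed, over times of order $1/\varepsilon$. They do not cover breathers of comparable amplitude, or the accumulation of a finite gain over an unbounded number of collisions. Result 1 holds for any stable breather with $\kappa<3/4$, but we have established stability and the strict signs only for sufficiently small $\kappa$.
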